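\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Upper bounds on the number of rotation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em rotation system} assigns to each of $n$ elements a cyclic order of the other $n-1$. It is {\em good} if its restriction to any four elements comes from a simple drawing of $K_4$. We prove that the number of good rotation systems is $2^{\Theta(n^2)}$, which answers a question of Kyn\v cl. We also prove that at most $2^{O(n\log^2 n)}$ rotation systems come from simple drawings of $K_n$ with the maximum number of crossings. The latter bound is tight up to a factor of $\log n$ in the exponent.
\end{abstract}

\section{Introduction}

A drawing of a graph is {\em simple} if any two edges have at most one point in common, which is either an endpoint or a proper crossing. In a simple drawing of $K_n$, the edges leave each vertex in a clockwise cyclic order, called its {\em rotation}. More generally, an (abstract) {\em rotation system} on a set $V$ assigns to every $v\in V$ an arbitrary cyclic order of $V\setminus\{v\}$. It is {\em realizable} if it comes from a simple drawing in the plane. Deleting the elements outside a subset of $V$, we obtain the {\em restriction} of the system to that subset. Rotation systems serve as combinatorial substitutes for drawings in Ramsey-type problems \cite{ARSS}, in the study of crossing numbers \cite{CZ}, \cite{Sal}, and in computer searches \cite{BS}. In this note the elements are labeled and logarithms are binary.

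Kyn\v cl \cite{K13} called a rotation system {\em good} if its restriction to every quadruple is realizable. Already on five elements, there are good systems that are not realizable. He proved that out of the $((n-2)!)^n$ rotation systems on $n$ elements, at most $2^{n^2\alpha(n)^{O(1)}}$ are good, where $\alpha$ is the inverse Ackermann function. The best lower bound was $2^{\Omega(n^2)}$, and he asked whether this is the truth \cite[Problem 1]{K13}. His proof uses an estimate for sets of permutations of bounded VC-dimension, from which $\alpha$ cannot be removed \cite{CK}.

Goodness is a parity condition. Number the elements, and restrict the system to a quadruple. Call a rotation of the restriction {\em positive} if it can be written in increasing order, and {\em negative} otherwise. The {\em parity} of the quadruple is the parity of the number of its negative rotations. A quadruple is realizable if and only if it is even \cite{K13}. We answer Kyn\v cl's question in a stronger form, in which the parities may be prescribed at will.

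\begin{theorem}\label{parity}
(i) Let $R$ be any rotation system on $n$ elements, let $x$ be a new element, and prescribe the parity of every quadruple containing $x$. Then $R$ has at most $2^{O(n)}$ extensions to $x$ with these parities.

(ii) At most $2^{O(n^2)}$ rotation systems on $n$ elements have the same set of odd quadruples. In particular, the number of good rotation systems is $2^{\Theta(n^2)}$.
\end{theorem}

The proof uses no drawing. As an application, we show in Corollary~\ref{surface} that almost all rotation systems need a surface of genus $\log n-O(1)$ to be drawn without crossings between adjacent edges.

A simple drawing of $K_n$ has at most $\binom n4$ crossings. The drawings that attain this number were first studied by Harborth and Mengersen \cite{HM}. We call their rotation systems {\em maximal}. Kyn\v cl \cite[Section 3.6]{K13} considered the problem of counting these drawings up to {\em weak isomorphism}, which identifies two drawings if the same pairs of edges cross in them. As far as we know, no upper bound better than his general one, $2^{n^2\alpha(n)^{O(1)}}$, has been published. It turns out that the exponent is almost linear.

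\begin{theorem}\label{maximal}
There are at most $2^{O(n\log^2n)}$ maximal rotation systems on $n$ elements. The same bound holds for the number of weak isomorphism classes of simple drawings of $K_n$ with $\binom n4$ crossings.
\end{theorem}

Points in convex position already give $2^{\Omega(n\log n)}$ classes. Thus Theorem~\ref{maximal} falls short of the lower bound by a factor of $\log n$ in the exponent, and we have not been able to close this gap.

Our last theorem shows that Theorem~\ref{maximal} cannot be proved by looking at quadruples alone, and that good systems can be very far from drawings.

\begin{theorem}\label{abstract}
For every $n\ge4$, there is a family of $2^{\binom n2-n}$ good rotation systems on $n$ elements in which every quadruple has a crossing. Almost all members of this family have no realizable restriction to $3\log n$ or more elements.
\end{theorem}

Our counting arguments resemble those of Mukkamala, Pach, and P\'alv\"olgyi \cite{MPP}. To bound obstacle numbers, they encoded a configuration by cyclic sequences or order types and counted the codes. They then strengthened the result by applying their estimate to small groups of vertices instead of the whole configuration. We also count codes, and we keep the codes short by applying a linear estimate to small random subconfigurations.

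Sections 2, 3, and 4 contain the proofs of Theorems~\ref{parity}, \ref{maximal}, and \ref{abstract}, respectively.

\section{Proof of Theorem \ref{parity}}

The parity condition will force a certain auxiliary graph to have many edges. We first show that such a graph has few independent sets. The alternating pattern below is familiar from Davenport--Schinzel theory \cite{FH}. The sampling step is the one in the probabilistic proof of the crossing lemma, and the final recursion follows Ajtai, Chv\'atal, Newborn, and Szemer\'edi \cite{ACNS}; see also \cite{KW}.

\begin{lemma}\label{array}
Let $H$ be a graph on the cells of an array with $r$ rows and $q$ columns, in which adjacent cells lie in different rows and in different columns. Suppose that for any two rows $y\ne z$ and any columns $i<j<k<l$, one of the cells $(y,i),(y,k)$ is adjacent to one of the cells $(z,j),(z,l)$. Then $H$ has at most $e^{16L}$ independent sets, where $L=3r+2q$.
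\end{lemma}

\begin{proof}
First we show that an independent set contained in $r'$ rows and $q'$ columns has at most $3r'+2q'$ cells. In each row, connect the consecutive cells of the set by arcs, and discard the first and the last arc. Regard the remaining arcs as pairs of columns.

By the assumption on $H$, no two of these arcs cross. No two of them coincide either. Indeed, suppose that rows $y$ and $z$ both have the arc $jk$. Then row $y$ has a cell in a column $i<j$, and row $z$ has a cell in a column $l>k$. So the set contains $(y,i),(y,k),(z,j),(z,l)$, which is impossible. Hence the arcs form a simple outerplanar graph on the columns, and there are at most $2q'$ of them. In each row, the number of cells exceeds the number of remaining arcs by at most $3$, and the estimate follows.

Next, consider any $N>2L$ cells, and suppose that they span $f$ edges. Keep each row and each column independently with probability $p=2L/N$. Deleting one cell from each surviving edge leaves an independent set. Taking expectations, we obtain $p^2N-p^4f\le pL$, that is, $f\ge N^3/(8L^2)$. Therefore one of the $N$ cells is adjacent to at least $d=(N/2L)^2$ of the others.

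Put $\lambda_N=2$ for $N\le2L$, and $\lambda_N=2(2L/N)^{4/3}$ for $N>2L$. This sequence is nonincreasing, and its partial sums satisfy
$$\Lambda_N=\lambda_1+\dots+\lambda_N\le 4L+2(2L)^{4/3}\int_{2L}^\infty t^{-4/3}\,dt=16L.$$
We prove by induction that any set of $N$ cells has at most $e^{\Lambda_N}$ independent subsets. This is clear for $N\le2L$. For $N>2L$, take a cell with at least $d$ neighbors in the set, and count separately the independent subsets that avoid it and those that contain it. With $\lambda=\lambda_N=2d^{-2/3}$, the total is at most $e^{\Lambda_N}(e^{-\lambda}+e^{-d\lambda})$. Since $(d\lambda)^2/2=4/\lambda$, we have
$$e^{-\lambda}+e^{-d\lambda}\le\frac1{1+\lambda}+\frac1{1+4/\lambda}\le1,$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity}]
Part (ii) follows from part (i) by adding the elements one at a time. The lower bound in (ii) is contained in Theorem~\ref{abstract}.

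To prove (i), choose an element $o$ of $R$, and fix the position of $x$ in the rotation at $o$. This can be done in fewer than $n$ ways. Let $Y$ be the set of the other elements of $R$, and let $m=|Y|$. In an extension, read the rotation at each $v\in Y\cup\{x\}$ as a linear order $<_v$, starting after $o$. Write $[\,\cdot\,]$ for the truth value of a statement. For distinct $y,z\in Y$, the prescribed parity of $\{o,x,y,z\}$ means that
\begin{equation}\label{rule}
[y<_xz]\equiv[x<_yz]+[x<_zy]+c(y,z)\pmod 2,
\end{equation}
where $c(y,z)$ does not depend on the extension, and $c(y,z)+c(z,y)\equiv1$. In particular, an extension is determined by the positions of $x$ in the orders $<_y$, $y\in Y$. Let $E(m)$ be the largest possible number of extensions in this situation. Clearly, $E(1)=1$. Suppose that $m\ge2$.

Given an extension, split $Y$ at random into parts $A$ and $B$ with $|A|=\lceil m/2\rceil$. For $y\in Y$, let $d_y$ be the length of the run of elements of $B$ that immediately precedes $x$ in $<_y$. The probability that $d_y\ge j$ is at most $2^{-j}$. So we can choose the partition in such a way that $\sum_yd_y\le m$. We record

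(a) the partition, for which there are at most $2^m$ possibilities;

(b) the restriction of the extension to $A\cup\{o,x\}$, with at most $E(\lceil m/2\rceil)$ possibilities;

(c) the numbers $d_y$, with at most $\binom{2m}m\le4^m$ possibilities.

\noindent Fix these data. They determine the order $<_x$ on $A$, and the exact position of $x$ in $<_z$ for every $z\in A$.

For $y\in B$, let $g(y)\in\{0,\dots,|A|\}$ be the number of elements of $A$ that precede $y$ in $<_x$. The value $g(y)$ tells us $[y<_xz]$ for every $z\in A$. By (\ref{rule}), it also tells us $[x<_yz]$ for every $z\in A$. Together with $d_y$, this gives the exact position of $x$ in $<_y$. Thus the function $g$ determines the extension. Moreover, there are functions $b_{yz}$, depending only on the fixed data, such that
$$[x<_yz]=b_{yz}(g(y))\qquad\mbox{for distinct }y,z\in B.$$
(If $g(y)=i$ occurs in no extension with these data, set $b_{yz}(i)=0$.)

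Consider the array $B\times\{0,\dots,|A|\}$. For $y\ne z$ and $i\ne j$, join the cells $(y,i)$ and $(z,j)$ if
\begin{equation}\label{conflict}
[i<j]\not\equiv b_{yz}(i)+b_{zy}(j)+c(y,z)\pmod2.
\end{equation}
This relation is symmetric. By (\ref{rule}), the cells $(y,g(y))$, $y\in B$, form an independent set.

Let $i<j<k<l$, and add up each side of (\ref{conflict}) over the four pairs formed by one of $(y,i),(y,k)$ and one of $(z,j),(z,l)$. On the left we get $3$, while on the right every term occurs an even number of times. Hence at least one of the four pairs is an edge, and Lemma~\ref{array} applies. It leaves $2^{O(m)}$ possibilities for $g$. We conclude that
$$E(m)\le2^{O(m)}E(\lceil m/2\rceil),$$
and therefore $E(m)=2^{O(m)}$.
\end{proof}

Paul, Salazar, and Weinberger \cite{PSW} proved that for every surface there is a rotation system that comes from no simple drawing on it. Since Theorem~\ref{parity} allows arbitrary parities, it yields a quantitative version for orientable surfaces.

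\begin{corollary}\label{surface}
At most $2^{(g+O(1))n^2}$ rotation systems come from drawings of $K_n$ on the closed orientable surface of genus $g$ in which adjacent edges do not cross. Consequently, almost all rotation systems on $n$ elements require $g\ge\log n-O(1)$.
\end{corollary}

\begin{proof}
Take a quadruple $\{a,b,c,d\}$. Modulo $2$, the intersection number of the triangles $abc$ and $abd$ is the number of crossings of $ac$ with $bd$ and of $ad$ with $bc$, plus $1$ if the triangles switch sides along $ab$. Whether they switch depends only on the rotations of the quadruple at $a$ and $b$, and the answer changes when either of these is reversed.

Add up the intersection numbers of the three pairs among $abc$, $abd$, $acd$. Every crossing is counted twice. The rotation at $a$ enters three times, and each of the other three enters once. So the sum is the parity of the quadruple, up to a constant that does not depend on the drawing.

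Thus all parities are determined by the mod $2$ homology classes of the triangles. These in turn are determined by the classes of the $\binom{n-1}2$ triangles through one vertex, for which there are at most $2^{gn^2}$ choices. Now apply Theorem~\ref{parity}(ii), and compare the result with $((n-2)!)^n=2^{n^2\log n-O(n^2)}$.
\end{proof}

\section{Proof of Theorem \ref{maximal}}

We need two known facts about simple drawings.

\medskip
\noindent{\bf Theorem A.} [Pach, T\'oth \cite{PT}; Kyn\v cl \cite{K09}, \cite{K13}] {\em The rotation system of a simple drawing of $K_n$ determines which pairs of edges cross. Of the eight even systems on four elements, the two with alternating signs have no crossing. The other six are the systems of four points in convex position, and have one crossing.}

\medskip
\noindent{\bf Theorem B.} [Harborth, Mengersen \cite{HM}] {\em A simple drawing of $K_5$ with five crossings is weakly isomorphic, up to relabeling, either to the convex drawing or to the twisted one, in which the crossing pairs are $ij,kl$ with $i<k<l<j$.}

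\medskip
Regard the five crossing pairs in Theorem B as the edges of a graph whose nodes are the crossed edges of $K_5$. This graph is a pentagon in the first case and a tree in the second. In both cases {\em it is connected, and at most one of its nodes has degree three}.

By Theorem A, it is enough to count maximal systems. Every restriction of a maximal system is maximal. On a quadruple $\{x,y,a,b\}$, all four rotations are induced by one cyclic order, whose two pairs of opposite elements are the crossing edges. Inspecting these cyclic orders, we obtain the following.

\smallskip
(1) Read the rotation at $x$ starting from $y$, and the rotation at $y$ starting from $x$. Then $ab$ crosses $xy$ if and only if $a$ and $b$ appear in different orders in the two lists. Hence, if $a,b,c$ appear in this order in the first list, and both $ab$ and $bc$ cross $xy$, then so does $ac$.

(2) Suppose that the quadruple still has a crossing after we reverse its rotations at $x$ and $y$. Then $ab$ does not cross $xy$. Before the reversal $xa$ crosses $yb$ and afterwards $xb$ crosses $ya$, or vice versa.

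\smallskip
Let $R$ be a maximal system on $V$. A maximal system $R'\ne R$ is an {\em $xy$-variant} of $R$ if the two have the same restriction to $V\setminus\{x\}$ and the same restriction to $V\setminus\{y\}$. If $R$ and $R'$ differ at an element $a\ne x,y$, then $x$ and $y$ are consecutive in the rotation at $a$, and they have been swapped. If $R$ and $R'$ differ at $x$, then $y$ has been moved in this rotation. Its old and new positions cut $V\setminus\{x,y\}$ into two nonempty intervals, which we call the {\em sides} of the variant. The rotation of $\{x,y,a,b\}$ at $x$ is reversed precisely when $a$ and $b$ lie on different sides.

We will show that few pairs have a variant. We begin with a special case.

\begin{lemma}\label{pure}
Suppose that an $xy$-variant $R'$ differs from $R$ at $x$, and agrees with $R$ at every element other than $x$ and $y$. Let $a$ lie on one side, and let $b,b'$ lie on the other. Then, in $R$,

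(i) $ab$ does not cross $xy$;

(ii) $bb'$ crosses $xy$ if and only if $xa$ crosses exactly one of $yb$ and $yb'$.

\noindent In particular, no three edges that cross $xy$ form a triangle.
\end{lemma}

\begin{proof}
All quadruples are even in both systems. Hence $\{x,y,a,b\}$ and $\{x,y,a,b'\}$ are reversed at $x$ and $y$, and observation (2) applies to them. This proves (i). The quadruples $\{x,y,b,b'\}$, $\{x,a,b,b'\}$, and $\{y,a,b,b'\}$ are the same in $R$ and $R'$. Let $P$ and $Q$ be the crossing pairs of the last two. We apply Theorem B to $\{x,y,a,b,b'\}$.

Suppose first that $xa$ crosses both or neither of $yb,yb'$. Then in one of the two systems $xa$ crosses $yb$ and $yb'$, and in the other $ya$ crosses $xb$ and $xb'$. Assume that $bb'$ crosses $xy$. In the first system, $xy$ occurs in no other pair, and $ya$ can occur only in $Q$. Since $bb'$ must be connected to $xa$, we get $P=\{xa,bb'\}$. In the same way, the second system gives $Q=\{ya,bb'\}$. But then both $xa$ and $bb'$ have degree three in the first system, a contradiction.

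Suppose next that $xa$ crosses exactly one of the two edges, say $yb$. Then $R$ has the crossing pairs $\{xa,yb\},\{ya,xb'\}$, and $R'$ has $\{ya,xb\},\{xa,yb'\}$. If $bb'$ does not cross $xy$, then both systems have the pair $\{xb,yb'\}$, or both have $\{xb',yb\}$. In either case, one of the systems has three disjoint crossing pairs. The pair $P$ involves a seventh edge, namely $ab$, $ab'$, or $bb'$. This is impossible, because a connected graph with five edges has at most six nodes.

Finally, by (i), a triangle of edges crossing $xy$ would lie on one side. By (ii), the edges on one side that cross $xy$ form a bipartite graph.
\end{proof}

The next proof uses Ramsey's theorem in the manner of \cite{PST} and \cite{K13}.

\begin{lemma}\label{few}
There is a constant $C$ with the following property. For every maximal system $R$ and every element $x$, at most $C$ elements $y$ admit an $xy$-variant that differs from $R$ at $x$.
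\end{lemma}

\begin{proof}
Suppose that there are very many such elements $y$, and fix a variant $R_y$ for each. Let $B_y$ consist of $y$ and its two neighbors in the rotation of $R$ at $x$. For a given $z$, at most four other sets $B_y$ meet $B_z$, and at most six elements $y$ are next to $x$ in the rotation at some member of $B_z$. So we can select as many elements as we wish in such a way that the sets $B_y$ are disjoint, and $R_y$ agrees with $R$ at all members of $B_z$ for $z\ne y$. List the selected elements as $y_1,\dots,y_t$, in the order of the rotation at $x$.

For any three elements, the edge from $x$ to exactly one of them crosses the edge joining the other two. Call the triple {\em first}, {\em middle}, or {\em last}, according to the place of this element in the list. By Ramsey's theorem, we may assume that all triples of the $y_i$ have the same type, and that $t$ is still large.

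Let $4\le i\le t-3$. We claim that all $y_k$ with $k\ne i$ lie on the same side of $R_{y_i}$. Otherwise, Lemma~\ref{pure} applies to the restrictions of $R$ and $R_{y_i}$ to $\{x,y_1,\dots,y_t\}$. Consider the edges $y_hy_k$ that cross $xy_i$. If the type is middle, they form a connected graph on all the $y_k$ with $k\ne i$, contradicting part (i) of the lemma. If the type is first or last, they contain a triangle, which is also impossible.

From now on, we use only the even indices between $4$ and $t-3$. For such an index $i$, let $U_i$ be the union of the sets $B_{y_k}$ belonging to the other such indices. By the claim, $U_i$ lies on one side of $R_{y_i}$. The other side contains a neighbor $w_i\in B_{y_i}$ of $y_i$. Restrict $R$ and $R_{y_i}$ to $U_i\cup\{x,y_i,w_i\}$. The two restrictions agree at the elements of $U_i$, and they differ at $x$ by swapping $y_i$ and $w_i$.

If they agree at $w_i$, put $u_i=y_i$ and $v_i=w_i$. Otherwise they differ at $w_i$ by swapping $x$ and $y_i$. Then, by parity, every quadruple containing $x$ and $y_i$ is unchanged at $y_i$, so the restrictions agree at $y_i$. In this case, put $u_i=w_i$ and $v_i=y_i$.

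In both cases we have an $xu_i$-variant with sides $\{v_i\}$ and $U_i$, to which Lemma~\ref{pure} applies. For $b\in U_i$, put $\varphi_i(b)=1$ if $xv_i$ crosses $u_ib$, and $\varphi_i(b)=0$ if $xb$ crosses $u_iv_i$. By part (i) of the lemma, one of these cases occurs. By part (ii), for $b,b'\in U_i$,
\begin{equation}\label{phi}
bb'\mbox{ crosses }xu_i\quad\mbox{if and only if}\quad\varphi_i(b)\ne\varphi_i(b').
\end{equation}

Using Ramsey's theorem again, choose five indices for which all triples of the $u_i$ have the same type, and rename them $1,\dots,5$. The type is middle, for otherwise three edges crossing $xu_1$ or $xu_5$ would form a triangle. Hence $u_1u_5$ crosses $xu_3$. By (\ref{phi}), we have $\varphi_3(u_j)=0$ for $j=1$ or $j=5$. This means that $u_3v_3$ crosses $xu_j$, so that $\varphi_j(v_3)\ne\varphi_j(u_3)$.

On the other hand, since the type is middle, no edge among $u_2,u_3,u_4$ crosses $xu_j$. Thus $\varphi_j(u_2)=\varphi_j(u_3)=\varphi_j(u_4)$, and by (\ref{phi}) both $u_2v_3$ and $v_3u_4$ cross $xu_j$. In the rotation at $x$, read from $u_j$, the elements $u_2,v_3,u_4$ appear in this order. Observation (1) now implies that $u_2u_4$ crosses $xu_j$, a contradiction.
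\end{proof}

It remains to encode a maximal system. We insert the elements in random order and use backward analysis, as in randomized incremental constructions \cite{CS}.

\begin{proof}[Proof of Theorem~\ref{maximal}]
Consider a maximal system on $m\ge5$ elements. Call a pair $\{x,y\}$ {\em ambiguous} if it has an $xy$-variant.

Suppose that a variant agrees with the system at both $x$ and $y$. It differs at some element $a$, so by the parity of the quadruples $\{x,y,a,b\}$, it differs at all elements other than $x$ and $y$. In particular, there is at most one such variant, and it can exist only if $x$ and $y$ are consecutive in all the other rotations. For a given $x$, at most two elements $y$ have this property.

Together with Lemma~\ref{few}, this shows that there are at most $(C+2)m$ ambiguous pairs. It also shows that at most $2m^2$ maximal systems have given restrictions to $V\setminus\{x\}$ and $V\setminus\{y\}$: once we specify the position of $y$ at $x$ and the position of $x$ at $y$, at most two systems remain.

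Now let $R$ be a maximal system on $n$ elements, and let $x_1,\dots,x_n$ be an ordering of its elements. For $j<k$, let $R_{jk}$ be the restriction of $R$ to $\{x_1,\dots,x_j,x_k\}$. Call $(j,k)$ {\em critical} if $j\le3$, or if $\{x_j,x_k\}$ is ambiguous in $R_{jk}$. In a random ordering, $\{x_j,x_k\}$ is a uniformly distributed pair of elements of $R_{jk}$. So for $j\ge4$, the probability that $(j,k)$ is critical is at most
$$\frac{(C+2)(j+1)}{\binom{j+1}2}=\frac{2(C+2)}j.$$
Summing over $j$ and $k$, we find an ordering with $O(n\log n)$ critical pairs.

The code of $R$ starts with this ordering, which takes $O(n\log n)$ bits. The decoder then reconstructs the systems $R_{jk}$, in increasing order of $k$, and for fixed $k$ in increasing order of $j$. If $j\le3$, the code describes $R_{jk}$ in $O(1)$ bits. If $j\ge4$, the decoder already knows the restrictions of $R_{jk}$ obtained by deleting $x_j$ and by deleting $x_k$, and can list all maximal systems that agree with both. If $(j,k)$ is not critical, the list has only one member. Otherwise, the next $O(\log n)$ bits of the code point to the right one.

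Thus every maximal system is determined by a code of length $O(n\log^2n)$.
\end{proof}

\section{Proof of Theorem \ref{abstract}}

In a two-page book drawing, every edge runs above or below the spine. We twist this construction, so that an edge which leaves its left endpoint upwards reaches its right endpoint from below, and vice versa.

\begin{proof}[Proof of Theorem~\ref{abstract}]
Assign a color $\kappa(ij)\in\{0,1\}$ to every pair of elements of $\{1,\dots,n\}$. In the rotation at $i$, list

(a) the elements $j>i$ with $\kappa(ij)=1$, in decreasing order;

(b) then the elements $j>i$ with $\kappa(ij)=0$, in increasing order;

(c) then the elements $j<i$ with $\kappa(ij)=1$, in increasing order;

(d) then the elements $j<i$ with $\kappa(ij)=0$, in decreasing order.

\noindent Consider a quadruple $i<j<k<l$. Its rotation at $i$ is negative exactly when $\kappa(ik)=1$, and its rotation at $k$ is negative exactly when $\kappa(ik)=0$. Likewise, its rotation at $j$ is negative exactly when $\kappa(jl)=1$, and its rotation at $l$ is negative exactly when $\kappa(jl)=0$. So the quadruple is even, and its signs do not alternate. By Theorem A, it has a crossing.

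These rules also show that two colorings give the same system if and only if they agree on all pairs except possibly the $n$ pairs $\{i,i+1\}$ and $\{1,n\}$. Hence we obtain exactly $2^{\binom n2-n}$ systems, each from $2^n$ colorings.

Finally, choose $\kappa$ uniformly at random, and let $s=\lceil3\log n\rceil$. The restriction of the system to a set of $s$ elements is the system defined by the restricted coloring. If it is realizable, then it is maximal. By Theorem~\ref{maximal}, this happens with probability at most $2^{O(s\log^2s)+s-\binom s2}$. As in \cite{MPP}, we sum over all subsets. The probability that some restriction to $s$ elements is realizable is at most
$$n^s\cdot2^{O(s\log^2s)-\binom s2}\le2^{-s^2/6+O(s\log^2s)},$$
which tends to zero.
\end{proof}

\end{document}
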